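\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Asymptotics of convex phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex recovery of a signal in $\R^n$ from random linear measurements has a phase transition at the statistical dimension $\delta$ of a cone. The width and shape of the transition are known for Gaussian measurements. For general measurements with independent entries, the existing universality theorems locate it only up to $o(n)$. We prove that for every closed convex cone, and all measurements with independent standardized sub-Gaussian entries, the transition occurs within $O(\sqrt{\delta\log(en/\delta)}+\log^2n)$ of $\delta$. This order is optimal when $\delta$ is proportional to $n$, and the bound gives universality as soon as $\delta\gg\log^2n$. For delocalized cones we show that the success probability inside the window is universal too. For basis pursuit, this establishes the asymptotic agreement of success probabilities observed by Donoho and Tanner, for this class of ensembles. The proof carries the smoothing and replacement argument of \citet{TT} over to the effect of a single measurement on the cone.
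\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{convex phase transition} is the abrupt change from failure to success of a convex program with random data as the amount of data grows. Consider the following example. We observe $Az_0$, where $z_0\in\R^n$ is unknown and $A$ is an $m\times n$ random matrix with rows $a^{(1)},\dots,a^{(m)}$. We choose a norm $f$ adapted to the structure of $z_0$ and solve
\begin{equation}
\label{eq:program}
\text{minimize } f(z)\quad\text{subject to } Az=Az_0 .
\end{equation}
The signal $z_0$ is the unique solution exactly when the null space of $A$ contains no nonzero direction in which $f$ does not increase from $z_0$. These directions form a convex cone, the descent cone. For any convex cone $K$ we therefore put
\[
K_m=K\cap\ker A,\qquad M=\min\{m:K_m=\{0\}\}.
\]
The probability of success with $m$ measurements is $\Pp(M\le m)$.

When $A$ is Gaussian, its null space is uniformly distributed and integral geometry gives the law of $M$ exactly. \citet{ALMT} deduced that $M=\delta+O_p(\sqrt\delta)$, where $\delta$ is the statistical dimension of $K$. \citet{GNP} showed that, under a nondegeneracy condition, $\Pp(M\le m)$ is asymptotically a normal distribution function.

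For other matrices there is no rotation invariance. Nevertheless, \citet{DT} compared success frequencies of sparse recovery across many ensembles, and found them consistent with asymptotically equal success probabilities. One consequence of such agreement is that $M/n$ has the same limit for all ensembles, and this has been proved for independent entries \citep{BLM,OT}. The agreement of the probabilities themselves is a finer statement. They pass from $0$ to $1$ over a range of order $\sqrt n$, so one has to determine $M$ with error $o(\sqrt n)$. To our knowledge this has remained open, as has the bound $M=\delta+O_p(\sqrt n)$.

We settle both questions for independent sub-Gaussian entries. The bound on the width holds for every closed convex cone, and it remains informative when $\delta$ is far smaller than $n$. The agreement of probabilities holds for cones that do not single out a few coordinates, and an example shows that such a condition is needed.

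\subsection{Related works}

\citet{BLM} proved universality of the limit of $M/n$ for $\ell_1$ minimization with sparsity proportional to $n$. The closest work to ours is \citet{OT}. For general convex cones and independent symmetric entries with more than four moments, they prove $M=\delta+o(n)$. They allow heavier tails than we do. We do not require symmetry, our error has the Gaussian order when $\delta\asymp n$, and we cover $\delta=o(n)$. \citet{ASH} obtain first order universality for certain rows with dependent entries, and \citet{HS} obtain it for regularized regression. For $\delta=o(n)$, the general sub-Gaussian theory gives $M=O(\delta)$ with an unspecified constant \citep{Tropp}. Exact universality is known for orthants under symmetry and general position assumptions, by a counting argument special to that case \citep{DT2}.

Our strategy comes from \citet{TT}. They start from an exact Gaussian law for a statistic built from maxima of affine functions. Following \citet{Chatterjee}, they smooth the maxima, replace the coordinates one at a time, and bound the error by the largest influence of a coordinate. \citet{OT} apply smoothing and replacement to the whole matrix, which costs much more than the width of the transition. We apply it only to the change caused by one row, after conditioning on a noisy copy of that row. The smoothing error then nearly cancels, and the errors can be added over all rows.

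We use several other known tools. The generating function in Section \ref{sec:smoothing} is from \citet{MT}, and \citet{GNP} used it to prove their limit theorem. Our variance bounds are relatives of the second order Stein formula, see \citet{BZ}. The identity \eqref{eq:zerobias} is the zero bias identity of \citet{GR}.

\subsection{Organization of the paper}

Section \ref{sec:cones} sets up the model and recalls the Gaussian theory. Section \ref{sec:main} states our two theorems. Section \ref{sec:examples} applies them to sparse vectors and low rank matrices. The proofs are in Section \ref{sec:proofs}, with some elementary lemmas left to the appendix. Section \ref{sec:discussion} lists questions that we do not answer.

\section{Random sections of convex cones}
\label{sec:cones}

Throughout, the rows $a^{(1)},a^{(2)},\dots$ are independent copies of a vector $a\in\R^n$ whose coordinates are independent and satisfy
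\begin{equation}
\label{eq:model}
\E a_i=0,\qquad \E a_i^2=1,\qquad \|a_i\|_{\psi_2}\le B .
\end{equation}
Here $\|Z\|_{\psi_2}=\inf\{L:\E e^{Z^2/L^2}\le2\}$. The coordinates may be discrete and need not have the same law. We write $\kappa_i=\E a_i^3$.

\begin{definition}
Let $K\subset\R^n$ be a closed convex cone, $\Pi_K$ the Euclidean projection onto $K$, and $g\sim N(0,I_n)$. The \emph{statistical dimension} and the \emph{mean vector} of $K$ are
\[
\delta(K)=\E\|\Pi_Kg\|^2,\qquad \mu(K)=\E\,\Pi_Kg .
\]
We also set $\tau^2(K)=\Var\|\Pi_Kg\|^2-2\delta(K)$.
\end{definition}

\subsection{Notations}

We take $n\ge3$ and write $\ell=\log n$. The Euclidean norm is $\|\cdot\|$, and $z_-=\max(0,-z)$. The standard normal density and distribution function are $\gamma$ and $\Phi$. The vector $g$ is independent of the rows. Unless stated otherwise, the constants $C,c$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $B$.

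\subsection{The transition with Gaussian measurements}

\begin{theorem}[\citealp{MT,ALMT,GNP}]
\label{thm:gaussian}
Let $K$ be a closed convex cone.
\begin{enumerate}
\item[(a)] There is a random variable $V_K\in\{0,\dots,n\}$ such that $\|\Pi_Kg\|^2$ has the law of a chi-squared variable with $V_K$ degrees of freedom. It has mean $\delta(K)$ and variance $\tau^2(K)\le2\delta(K)$. If $K$ is polyhedral, $V_K$ is distributed as the dimension of the face whose relative interior contains $\Pi_Kg$.
\item[(b)] If $a\sim N(0,I_n)$, then $\Pp(V_K\le m-1)\le\Pp(M\le m)\le\Pp(V_K\le m)$.
\item[(c)] Along any sequence of cones with $\delta\to\infty$ and $\liminf\tau^2/\delta>0$, the variable $(V_K-\delta)/\tau$ converges in law to $N(0,1)$.
\end{enumerate}
\end{theorem}

The condition in (c) can be checked through the following bound, proved in the appendix. Bounds of this kind appear in \citet{GNP}.

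\begin{lemma}
\label{lem:tau}
For every closed convex cone, $\tau^2(K)\ge\|\mu(K)\|^2$.
\end{lemma}

\section{Asymptotics with non-Gaussian measurements}
\label{sec:main}

Part (b) of Theorem \ref{thm:gaussian} fails under \eqref{eq:model}. In its place we follow the cones $K\supset K_1\supset K_2\supset\cdots$ and compare each step with a Gaussian step. These cones are random and have no usable structure, so the comparison has to hold for an arbitrary cone.

\subsection{The influence of one measurement}

A Gaussian row lowers the statistical dimension of a large cone by almost exactly one on average. Lemma \ref{lem:onestep} shows that under \eqref{eq:model} a cone of statistical dimension $d$ loses $1+O(\sqrt{\log(en/d)/d})$ on average, with bounded variance. Adding these errors gives our first theorem.

\begin{theorem}[Width of the transition]
\label{thm:width}
Assume \eqref{eq:model}. Let $K\ne\{0\}$ be any closed convex cone, $\delta=\delta(K)$, and $1\le\lambda\le\sqrt{\log n}$. With probability at least $1-Ce^{-3\lambda^2}$,
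\[
|M-\delta|+\sup_{m\ge0}\big|\delta(K_m)-(\delta-m)_+\big|
\le C\Big(\sqrt{\delta\log(en/\delta)}+\lambda\sqrt\delta+\log^2n\Big).
\]
\end{theorem}

In particular $M=\delta+O_p(\sqrt n)$ for every sequence of cones, and $M/\delta\to1$ in probability whenever $\delta/\log^2n\to\infty$. The latter conclusion can fail when $\delta\asymp\log n$, see Example \ref{eg:onesparse}.

\subsection{Delocalization of the cone}

The law of $M$ on the scale $\sqrt\delta$ is not universal for all cones.

\begin{example}
\label{eg:circular}
Let $K=\{v:\|(v_2,\dots,v_n)\|\le v_1\}$. This cone is self-dual, so $\delta=n/2$. Write $A=[A_1,G]$, where $A_1$ is the first column, and let $G$ be Gaussian. For $m<n$, we have $K_m\neq\{0\}$ exactly when $A_1^T(GG^T)^{-1}A_1\le1$. Given $A_1$, this quadratic form is distributed as $\|A_1\|^2/\chi^2_{n-m}$. Hence $(M-\delta)/\sqrt n$ converges to $N(0,1/2)$ if $A_1$ is Gaussian, and to $N(0,1/4)$ if $A_1$ has Rademacher entries. The example also shows that the order $\sqrt n$ in Theorem \ref{thm:width} is attained.
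\end{example}

In this example $\mu(K)$ has one coordinate of order $\sqrt\delta$. The ratio $\|\mu(K)\|_\infty/\sqrt\delta$ measures the largest influence of a coordinate, and we ask that it be small.

\begin{assumption}
\label{A:deloc}
Let $q$ be a sufficiently large absolute constant. As $n\to\infty$, with $B$ fixed, the cones $K\subset\R^n$ satisfy
\[
(\log n)^q\,\frac{1+\|\mu(K)\|_\infty^2}{\delta(K)}\to0 .
\]
In addition, either all $\kappa_i$ vanish or $(\log n)^q\sqrt n/\delta(K)\to0$.
\end{assumption}

The second requirement holds automatically when $\delta\asymp n$.

\subsection{Main result}

\begin{theorem}[Universality inside the window]
\label{thm:profile}
Under \eqref{eq:model} and Assumption \ref{A:deloc}, for every $t\in\R$,
\begin{equation}
\label{eq:cf}
\E e^{\mathrm it(M-\delta)/\sqrt\delta}-\E e^{\mathrm it(V_K-\delta)/\sqrt\delta}\to0 .
\end{equation}
If also $\liminf\tau^2/\delta>0$, then
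\begin{equation}
\label{eq:profile}
\sup_{m\ge0}\Big|\Pp\big(K\cap\ker A=\{0\}\big)-\Phi\Big(\frac{m-\delta}{\tau}\Big)\Big|\to0 .
\end{equation}
\end{theorem}

Since $\delta$ and $\tau$ depend only on the cone, \eqref{eq:profile} says that any two admissible ensembles have asymptotically the same success probability, uniformly in $m$.

\section{Examples}
\label{sec:examples}

For two standard choices of $f$ in \eqref{eq:program}, we compute the mean vector of the closed descent cone $K$ and check the conditions of Theorem \ref{thm:profile}. The polar cone $K^\circ$ is generated by the subdifferential of $f$ at $z_0$. Since $g=\Pi_Kg+\Pi_{K^\circ}g$, we have $\mu(K)=-\E\,\Pi_{K^\circ}g$. Fix $\epsilon>0$. In this section constants may depend on $\epsilon$.

\subsection{Basis pursuit}

Let $f$ be the $\ell_1$ norm. Let $z_0$ have support $S$ of size $k\le(1-\epsilon)n$ and sign vector $\sigma\in\{0,\pm1\}^n$. The descent cone is polyhedral, and $\delta\lesssim k\log(en/k)$ \citep{CRPW}. On $S$ the projection $\Pi_{K^\circ}g$ equals $t_*\sigma$, where $t_*$ minimizes the convex function
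\[
\sum_{i\in S}(g_i-t\sigma_i)^2+\sum_{i\notin S}(|g_i|-t)_+^2,\qquad t\ge0 .
\]
Off $S$ the projection has mean zero by symmetry. Thus $\mu=-(\E t_*)\sigma$. Since $\|\mu\|^2\le\delta$, we get $\|\mu\|_\infty^2\le\delta/k$.

Half the derivative of the function above is
\begin{equation}
\label{eq:deriv}
kt-\ip g\sigma-\sum_{i\notin S}(|g_i|-t)_+ .
\end{equation}
For $t=c\sqrt{\log(en/k)}$ with $c$ small, the last sum has mean at least $4kt$, and its variance is at most a constant times its mean. So if $k\to\infty$, then \eqref{eq:deriv} is negative with probability tending to one, and on that event $t_*\ge t$. It follows that $\|\mu\|^2\asymp\delta\asymp k\log(en/k)$, and Lemma \ref{lem:tau} gives $\tau^2\asymp\delta$.

\begin{corollary}
\label{cor:bp}
Assume \eqref{eq:model} and $k\le(1-\epsilon)n$.
\begin{enumerate}
\item[(a)] If $k/\log n\to\infty$, then $M/\delta\to1$ in probability.
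\item[(b)] Suppose that $k\gg\sqrt n(\log n)^q$, or that the third moments vanish and $k\gg(\log n)^q$. Then basis pursuit recovers $z_0$ from $m$ measurements with probability $\Phi((m-\delta)/\tau)+o(1)$, uniformly in $m$.
\end{enumerate}
\end{corollary}

Part (b) contains the proportional regime $k\asymp n$ of \citet{DT}, with no condition on third moments.

\begin{example}
\label{eg:onesparse}
Let $k=1$ and let the entries be Rademacher. Recovery fails exactly when the column indexed by $S$ lies in the convex hull of the other columns and their negatives. All of these are vertices of a cube, so this means that another column equals it up to sign. Hence $\Pp(M\le m)=(1-2^{1-m})^{n-1}$ for $m\ge1$, and $M=\log_2n+O_p(1)$. On the other hand, \eqref{eq:deriv} gives $\delta\ge(\E t_*)^2\ge(2-o(1))\log n$. So $M/\delta$ does not tend to one.
\end{example}

\subsection{Nuclear norm minimization}

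Let $n=p^2$, let $f$ be the nuclear norm, and let $z_0=U\Sigma V^T$ be a $p\times p$ matrix of rank $r\le(1-\epsilon)p$. Then $\delta\lesssim rp$ \citep{CRPW}. As above, $\mu=-(\E t_*)UV^T$, where $t_*$ minimizes
\[
rt^2-2t\ip g{UV^T}+\sum_i(\sigma_i-t)_+^2,\qquad t\ge0,
\]
and the $\sigma_i$ are the singular values of a $(p-r)\times(p-r)$ Gaussian matrix. Their sum is of order $p^{3/2}$, so $t_*\ge c\sqrt p$ with probability tending to one. Hence $\tau^2\asymp\delta\asymp rp$. The entries of $UV^T$ are at most one in absolute value, so $\|\mu\|_\infty^2/\delta\le1/r$. Also $\sqrt n/\delta\lesssim1/r$.

The descent cone is not closed here. It lies between its closure and closed convex subcones whose $\delta,\mu,\tau$ are arbitrarily close to those of the closure. Applying the theorems to both gives the following.

\begin{corollary}
Assume \eqref{eq:model}, $1\le r\le(1-\epsilon)p$ and $p\to\infty$. Then $M/\delta\to1$ in probability. If $r\gg(\log p)^q$, the probability of recovery is $\Phi((m-\delta)/\tau)+o(1)$, uniformly in $m$.
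\end{corollary}

\section{Proof of the theorems}
\label{sec:proofs}

We may assume that $n$ is large. Most of the work concerns one row $a$ and one closed convex cone $D$. Write $\Pi=\Pi_D$, $d=\delta(D)$ and $\Lambda=\log(en/d)$.

We use the following standard facts. The function $\frac12\|\Pi u\|^2$ is convex with gradient $\Pi u$, and
\begin{equation}
\label{eq:proj}
\ip u{\Pi u}=\|\Pi u\|^2,\qquad \|\Pi u-\Pi u'\|^2\le\ip{u-u'}{\Pi u-\Pi u'} .
\end{equation}
The Jacobian of $\Pi$ exists almost everywhere and is symmetric with eigenvalues in $[0,1]$. The coordinates of $\Pi$ therefore satisfy
\begin{equation}
\label{eq:jac}
\|\nabla\Pi_i\|^2\le\partial_i\Pi_i\le1 .
\end{equation}
Finally, $\|\Pi u\|=\max\{\ip uv:v\in D,\ \|v\|\le1\}=\mathrm{dist}(u,D^\circ)$. With $|h|_D=\max(\|\Pi h\|,\|\Pi(-h)\|)$, this gives
\begin{equation}
\label{eq:dual}
|\ip vh|\le\|v\|\,|h|_D\qquad\text{for } v\in D .
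\end{equation}

\subsection{Cutting a cone by one hyperplane}

For $s\in\R$ set
\[
u=g+sa,\qquad x=\Pi g,\qquad y=\Pi u,\qquad N=\|x\|^2,\qquad b=\ip ax,\qquad \psi(s)=\ip ay .
\]
The function $\psi$ is the derivative of $\frac12\|y\|^2$ in $s$. It is continuous and nondecreasing, and $\psi(0)=b$. The polar of $D\cap a^\perp$ is the closure of $D^\circ+\R a$, so $\|\Pi_{D\cap a^\perp}g\|^2=\inf_s\|y\|^2$. Consequently
\begin{equation}
\label{eq:Delta}
\Delta:=N-\|\Pi_{D\cap a^\perp}g\|^2=2\int_\R\big(\sign(s)\psi(s)\big)_-\,ds .
\end{equation}
We will show that $\psi(s)$ is close to $b+sd$, so that $\Delta$ is close to $b^2/d$.

In Lemmas \ref{lem:tail}--\ref{lem:second} we assume
\begin{equation}
\label{eq:range}
d\ge C_1\ell^2,\qquad |s|\le s_0:=C_0\sqrt{\ell/d}.
\end{equation}
The constant $C_0$ is large, and $C_1$ is then taken so large that $s_0\sqrt\ell$ is as small as needed. Call an event \emph{rare} if its probability is $O(n^{-100})$. By Gaussian concentration and \eqref{eq:model}, outside a rare event
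\begin{equation}
\label{eq:good}
\|g\|_\infty+\|a\|_\infty\le C_*\sqrt\ell,\qquad d/2\le N\le2d,\qquad |b|\le C_*\sqrt{d\ell},
\end{equation}
where $C_*$ depends only on $B$. The next three lemmas are proved in the appendix.

\begin{lemma}
\label{lem:compare}
If $h$ has independent centered coordinates with $\|h_i\|_{\psi_2}\le L$, then $\Pp\big(|h|_D>CL(\sqrt d+t)\big)\le2e^{-t^2}$ for $t\ge1$.
\end{lemma}

We mostly use this in the following form. Suppose that $h_i=h_i(u_i)$ is centered, that $\E h_i^2\lesssim1$, and that $|h_i(t)|\le L(1+|t|)$ for $|t|\le C_*\sqrt\ell$. Truncating to this range changes each mean by $O(n^{-50})$. Hence, under \eqref{eq:range},
\begin{equation}
\label{eq:trunc}
|h|_D\lesssim L\sqrt d+n^{-10}\qquad\text{outside a rare event.}
\end{equation}

\begin{lemma}
\label{lem:posterior}
Given $u$, the coordinates of $a$ are independent. Suppose $\varepsilon_i=|s|(1+|u_i|)\le1$. Then the conditional law of $a_i$ has density $1+O(\varepsilon_i(1+z^2)e^{|z|})$ at $z$ with respect to its unconditional law, and its $\psi_2$ norm is $O(1)$. Its mean and variance are
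\[
m_i=su_i+\tfrac12\kappa_is^2(u_i^2-1)+O(\varepsilon_i^3)\qquad\text{and}\qquad 1+\kappa_isu_i+O(\varepsilon_i^2).
\]
\end{lemma}

Let $\E^a_i$ and $\E^g_i$ denote integration over $a_i$ and over $g_i$ alone.

\begin{lemma}
\label{lem:variance}
If $F_i=F_i(a)$ are square integrable and $\E_i^aF_i=0$, then
\begin{equation}
\label{eq:var1}
\E\Big(\sum_iF_i\Big)^2\le\sum_{i,j}\E(F_i-\E^a_jF_i)^2 .
\end{equation}
If $f:\R^n\to\R^n$ is Lipschitz and is evaluated at $g$, then
\begin{align}
\E\big(\dv f-\ip gf\big)^2&\le\E\|f\|^2+\sum_i\E\|\nabla f_i\|^2,\label{eq:var2}\\
\E\Big(\dv f-\sum_i\E_i^g\partial_if_i\Big)^2&\le2\sum_i\E\|\nabla f_i\|^2.\label{eq:var3}
\end{align}
\end{lemma}

We first show that only $|s|\lesssim d^{-1/2}$ matters in \eqref{eq:Delta}. Conditioning on $u$ fixes $y$ and turns $\psi(s)$ into a sum of independent variables.

\begin{lemma}
\label{lem:tail}
Under \eqref{eq:range}, $\Pp(s\psi(s)\le0)+\Pp(|b|\ge|s|d)\lesssim e^{-cs^2d}+n^{-100}$.
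\end{lemma}

\begin{proof}
We may assume $s^2d\ge1$. Given $g$, the variable $b$ is sub-Gaussian with parameter $O(\sqrt N)$, which bounds the second probability.

For the first, let $h_i=m_i-su_i$. These variables are independent and centered. By Lemma \ref{lem:posterior}, \eqref{eq:trunc} applies with $L=Cs^2\sqrt\ell$, so $|h|_D\le|s|\sqrt d/4$ outside a rare event. By convexity and \eqref{eq:good}, also $\|y\|^2\ge N+2sb\ge d/4$ outside a rare event. When both bounds hold, \eqref{eq:proj} and \eqref{eq:dual} give
\[
\sign(s)\,\E[\psi(s)\mid u]=|s|\|y\|^2+\sign(s)\ip yh\ge\tfrac14|s|\sqrt d\,\|y\| .
\]
Given $u$ with $\|u\|_\infty\le C_*\sqrt\ell$, the deviation of $\psi(s)$ from its conditional mean is sub-Gaussian with parameter $O(\|y\|)$. The claim follows.
\end{proof}

The constants in this lemma do not depend on $C_0$. We fix $C_0$ so that both events are rare at $s=\pm s_0$.

\begin{lemma}
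\label{lem:linear}
Let $r(s)=\psi(s)-b-sd$. Under \eqref{eq:range},
\[
\|r(s)\|_{L^2}\lesssim|s|\sqrt d+s^2d\sqrt\Lambda,\qquad \E\|y-x\|^2\lesssim s^2d .
\]
\end{lemma}

\begin{proof}
Let $v_i(t)$ be the value of $\Pi_i$ at $u$ with $u_i$ replaced by $t$. This function depends only on the other coordinates $u_{-i}$, and $0\le v_i'\le1$. Put
\[
Y_i=\int v_i'(t)\gamma(t)\,dt,\qquad p_i=Y_i+d/n .
\]
Let $U$ be an independent uniform variable on $[0,1]$.

\emph{Step 1: one coordinate.} Let $\vartheta$ and $\omega$ be functions of $(a_i,U)$ with $|\vartheta|\le|a_i|$ and $|\omega|\le(1+|a_i|)^4$. We claim that
\begin{equation}
\label{eq:onecoord}
\E\big[\omega\,v_i'(g_i+s\vartheta)\mid u_{-i}\big]=Y_i\,\E\omega+O(|s|\sqrt\Lambda\,p_i).
\end{equation}
The left side equals $\int v_i'(t)\gamma(t)\,\E[\omega e^{s\vartheta t-s^2\vartheta^2/2}]\,dt$. By \eqref{eq:model}, the inner expectation differs from $\E\omega$ by $O(|s|(1+|t|)e^{Cs^2t^2})$. The range $|t|\le3\sqrt\Lambda$ therefore contributes an error $O(|s|\sqrt\Lambda\,Y_i)$. The remaining range contributes $O(|s|e^{-\Lambda})$, because $v_i'\le1$. This proves \eqref{eq:onecoord}.

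Define two vector fields by integrating out $a_i$ and $U$:
\[
f_i^\circ=\E_i^a\,v_i(g_i+sa_i)=\E_i^ay_i,\qquad f_i^*=\E_i^a\E_U\big[a_i^2\,v_i(g_i+sUa_i)\big].
\]
All derivatives below are in $g$. Since $\E a_i=0$,
\begin{equation}
\label{eq:zerobias}
\E_i^a[a_iy_i]=\E_i^a\big[a_i\big(v_i(g_i+sa_i)-v_i(g_i)\big)\big]=s\,\partial_if_i^* .
\end{equation}
For both $f=f^\circ$ and $f=f^*$, Jensen's inequality, \eqref{eq:jac} and \eqref{eq:onecoord} give
\begin{equation}
\label{eq:fields}
\|\nabla f_i\|^2\le\partial_if_i,\qquad \E_i^g\partial_if_i=Y_i+O(|s|\sqrt\Lambda\,p_i).
\end{equation}
By \eqref{eq:dual} and Lemma \ref{lem:compare}, $\|\ip gy\|_{L^2}\lesssim d$ and $\E\|y\|^2\lesssim d$. Gaussian integration by parts gives $\E\dv f^\circ=\E\ip gy\lesssim d$. As $|s|\sqrt\Lambda$ is small, \eqref{eq:fields} yields $\sum_i\E p_i\lesssim d$ and $\E\dv f^*\lesssim d$.

Let $y^j$ be $y$ with $a_j$ replaced by an independent copy. By \eqref{eq:proj} and \eqref{eq:zerobias},
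\begin{equation}
\label{eq:stable}
\E\|y-x\|^2\le s^2\,\E\dv f^*\lesssim s^2d,\qquad \sum_j\E\|y-y^j\|^2\le2s^2\,\E\dv f^*\lesssim s^2d .
\end{equation}

\emph{Step 2: fluctuations in $a$.} By \eqref{eq:zerobias},
\[
\psi(s)-b-s\dv f^*=\sum_iF_i,\qquad F_i=(1-\E_i^a)[a_i(y_i-x_i)] .
\]
Applying \eqref{eq:var1} conditionally on $g$, we bound the second moment of this sum by
\begin{equation}
\label{eq:twosums}
\sum_i\E a_i^2(y_i-x_i)^2+\sum_{i\ne j}\E a_i^2(y_i-y_i^j)^2 .
\end{equation}
For the first sum let $e_i=y_i-v_i(g_i)$. Then $e_i^2\le s^2a_i^2\,\E_Uv_i'(g_i+sUa_i)$, so $\E(1+a_i^2)e_i^2\lesssim s^2\E p_i$ by \eqref{eq:onecoord}. The variable $v_i(g_i)-x_i$ is independent of $a_i$, and therefore
\[
\E a_i^2(y_i-x_i)^2\lesssim\E(1+a_i^2)e_i^2+\E(y_i-x_i)^2 .
\]
In the second sum, $y_i-y_i^j$ depends on $(g_i,a_i)$ only through $u_i$. Lemma \ref{lem:posterior} gives $\E[a_i^2\mid u_i]\lesssim1$ when $|u_i|\le C_*\sqrt\ell$. The complementary event contributes $O(s^2n^{-40})$ to each term, since $\Pi$ is $1$-Lipschitz. By \eqref{eq:stable}, both sums in \eqref{eq:twosums} are $O(s^2d)$. Thus
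\begin{equation}
\label{eq:stepA}
\|\psi(s)-b-s\dv f^*\|_{L^2}\lesssim|s|\sqrt d .
\end{equation}
We also apply \eqref{eq:var1} to $g_i(y_i-f_i^\circ)$. With \eqref{eq:good} and \eqref{eq:stable}, this gives
\begin{equation}
\label{eq:stepA2}
\E\ip g{y-f^\circ}^2\le\E\Big[\|g\|_\infty^2\sum_j\|y-y^j\|^2\Big]\lesssim\ell s^2d\lesssim d .
\end{equation}

\emph{Step 3: fluctuations in $g$.} Apply \eqref{eq:var2} to $f^\circ$ conditionally on $a$. With \eqref{eq:fields} and \eqref{eq:stepA2}, we obtain
\[
\|\dv f^\circ-\ip gy\|_{L^2}\lesssim\sqrt d .
\]
In the same way \eqref{eq:var3} gives, for both fields,
\[
\Big\|\dv f-\sum_iY_i\Big\|_{L^2}\lesssim\sqrt d+|s|\sqrt\Lambda\,\Big\|\sum_ip_i\Big\|_{L^2}.
\]
Taking $f=f^\circ$ and absorbing the last term shows that $\|\sum_ip_i\|_{L^2}\lesssim d$. Hence
\begin{equation}
\label{eq:stepB}
\|\dv f^*-\ip gy\|_{L^2}\lesssim\sqrt d+|s|d\sqrt\Lambda .
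\end{equation}

Finally, \eqref{eq:proj} gives $\ip gy=\|y\|^2-s\psi(s)=N+2\int_0^s\psi-s\psi(s)$. Since $\psi$ is monotone, $\E b^2=d$ and $\Var N\le4d$,
\[
\|\ip gy-d\|_{L^2}\lesssim\sqrt d+|s|\big(\sqrt d+|s|d+\|r(s)\|_{L^2}\big).
\]
Together with \eqref{eq:stepA} and \eqref{eq:stepB}, this shows that
\[
\|r(s)\|_{L^2}\lesssim|s|\sqrt d+s^2d\sqrt\Lambda+s^2\|r(s)\|_{L^2}.
\]
The last term is absorbed on the left.
\end{proof}

\begin{lemma}
\label{lem:onestep}
Let $d\ge C_1\ell^2$ and $X=\delta(D)-\delta(D\cap a^\perp)$. Then
\[
|\E X-1|\lesssim\sqrt{\Lambda/d},\qquad \E X^2\lesssim1,\qquad \Pp(X>C\ell)\lesssim n^{-40}.
\]
\end{lemma}

\begin{proof}
We have $X=\E[\Delta\mid a]$. If $\psi(s)$ is replaced by $b+sd$, the right side of \eqref{eq:Delta} becomes $b^2/d$, which has mean one. By monotonicity and Lemma \ref{lem:tail}, both integrands vanish for $|s|>s_0$ outside a rare event. That event contributes $O(n^{-40})$, because $0\le\Delta\le N$. For $|s|\le s_0$ the integrands differ by at most $|r(s)|$, and they differ only on the events in Lemma \ref{lem:tail}. By the Cauchy--Schwarz inequality and Lemma \ref{lem:linear},
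\[
|\E X-1|\lesssim\int_\R\big(|s|\sqrt d+s^2d\sqrt\Lambda\big)e^{-cs^2d}\,ds+n^{-40}\lesssim\sqrt{\Lambda/d}.
\]
Let $\zeta$ be the length of the interval $\{s:s\psi(s)<0\}$. On this interval $|\psi|\le|b|$, so $\Delta\le2|b|\zeta$. By Lemma \ref{lem:tail}, the event $\zeta>s_0$ is rare and $\E[\zeta^4;\zeta\le s_0]\lesssim d^{-2}$. Since $\E b^4\lesssim d^2$, we get $\E X^2\le\E\Delta^2\lesssim1$. By \eqref{eq:good}, $\Delta\lesssim\ell$ outside a rare event, and Markov's inequality gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:width}}

To finish off a small cone we use \citet[Theorem 6.3]{Tropp}. It applies to independent copies of a centered vector whose one-dimensional marginals are uniformly sub-Gaussian and have first absolute moment bounded below. Both conditions follow from \eqref{eq:model}. Since the Gaussian width of $D$ is at most $\sqrt{\delta(D)}$, it gives
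\begin{equation}
\label{eq:endgame}
\Pp(D\cap\ker A\ne\{0\})\le e^{-cm}\qquad\text{whenever } m\ge C\delta(D).
\end{equation}

\begin{proof}
Put
\[
R=C_2\big(\sqrt{\delta\log(en/\delta)}+\lambda\sqrt\delta+\ell^2\big),\qquad m_0=\lfloor(\delta-2R)_+\rfloor,
\]
where $C_2\ge C_1$ is large. Let $d_j=\delta(K_j)$ and $X_j=d_{j-1}-d_j$.

Define a martingale as follows. Its $j$th increment is $\min(X_j,C\ell)$ minus its conditional mean if $d_{j-1}\ge C_1\ell^2$, and is zero otherwise. By Lemma \ref{lem:onestep}, the increments are $O(\ell)$ and have conditional variance $O(1)$. By Freedman's inequality, with probability at least $1-2e^{-3\lambda^2}$ the martingale is $O(\lambda\sqrt\delta+\lambda^2\ell)$ up to time $m_0$. With probability $1-O(n^{-39})$, no truncation takes effect up to that time. Truncation changes each conditional mean by $O(n^{-39})$.

On these events we show by induction that $|d_j-(\delta-j)|\le R$ for $j\le m_0$. If this holds for all $i<j$, then $d_i\ge(\delta-i)/2\ge C_1\ell^2$ for these $i$. The function $z\mapsto\log(2en/z)/z$ is decreasing on $(0,n]$, so Lemma \ref{lem:onestep} gives
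\[
|d_j-(\delta-j)|\lesssim\lambda\sqrt\delta+\ell^2+\int_0^\delta\sqrt{\frac{\log(2en/z)}z}\,dz\lesssim R/C_2 .
\]
This closes the induction when $C_2$ is large.

In particular $M\ge m_0$ and $d_{m_0}\le3R+1$. For $m\ge m_0$, both $d_m$ and $(\delta-m)_+$ lie in $[0,3R+1]$. Apply \eqref{eq:endgame} to $D=K_{m_0}$ and the subsequent rows. It gives $M\le m_0+CR$ except with probability $e^{-cR}\le n^{-3}\le e^{-3\lambda^2}$.
\end{proof}

\subsection{Smoothing the maximum}
\label{sec:smoothing}

The error $d^{-1/2}$ in Lemma \ref{lem:onestep} adds up to the width of the window. For Theorem \ref{thm:profile} we need an error of smaller order, and we need it for more than the mean.

For $|\theta|<\pi/4$ put $\xi=(1-e^{-2\mathrm i\theta})/2$ and $w(v)=e^{\xi\|v\|^2}$. Note that $|\xi|\le|\theta|$ and $0\le\mathrm{Re}\,\xi\le\theta^2$. By Theorem \ref{thm:gaussian}(a),
\begin{equation}
\label{eq:F}
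F_\theta(D):=\E\,w(\Pi_Dg)=\E(1-2\xi)^{-V_D/2}=\E e^{\mathrm i\theta V_D}.
\end{equation}

\begin{lemma}
\label{lem:second}
Fix $T>0$. Suppose that $d\ge C_1\ell^2$, $|\theta|\le T/\sqrt d$, and
\[
\|\mu(D)\|_\infty\le\alpha\sqrt d,\qquad (\ell/d)^{1/4}\le\alpha\le1 .
\]
Let $\chi=0$ if all $\kappa_i$ vanish, and $\chi=\sqrt n/d$ otherwise. There is an absolute constant $q_0$ such that, for $n\ge n_0(B,T)$,
\[
\big|\E F_\theta(D\cap a^\perp)-e^{-\mathrm i\theta}F_\theta(D)\big|\le C(B,T)\,\ell^{q_0}\,\frac{\alpha^{1/10}+\chi}d .
\]
\end{lemma}

\begin{proof}
For each $|s|\le s_0$ we discard a rare event so that \eqref{eq:good} holds, every application of \eqref{eq:trunc} below is valid, and
\begin{equation}
\label{eq:good2}
\|y\|+|a|_D\lesssim\sqrt d,\qquad \|x\|_\infty+\|y-x\|\lesssim\alpha\sqrt d .
\end{equation}
The first bound is Lemma \ref{lem:compare}. For the second, each $x_i$ is a $1$-Lipschitz function of $g$. Also $\|y-x\|^2\le s\ip a{y-x}\lesssim s_0d\lesssim\alpha^2d$, by \eqref{eq:proj} and \eqref{eq:dual}.

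Outside the discarded event $w(x)$ and $w(y)$ are bounded. They also have bounded moments of each fixed order, by Lemma \ref{lem:compare}. So the discarded events contribute $O(n^{-10})$ to all expectations below. We write $O_*(z)$ for a quantity whose $L^1$ norm outside the discarded event is at most $C(B,T)z$ times an absolute power of $\ell$.

The derivative of $w(y)$ in $s$ is $2\xi\psi(s)w(y)$. As in \eqref{eq:Delta}, we get
\begin{equation}
\label{eq:I}
\E F_\theta(D\cap a^\perp)=F_\theta(D)-2\xi I+O_*(n^{-10}),\qquad I=\int_{-s_0}^{s_0}\E\,w(y)\big(\sign(s)\psi(s)\big)_-ds .
\end{equation}
We compare $I$ with
\[
I_0=\int_{-s_0}^{s_0}\E\,w(x)(1+\xi s^2d)\big(\sign(s)(b+sN)\big)_-\,ds .
\]
This integral can be computed. Using $\E[b^2\mid g]=N$ and $\E[b^4\mid g]=3N^2+O(N\|x\|_\infty^2)$, we find
\[
I_0=\E\,w(x)\Big(\frac{b^2}{2N}+\frac{\xi d\,b^4}{12N^3}\Big)+O_*(n^{-10})=\Big(\frac12+\frac\xi4\Big)F_\theta(D)+O_*(\alpha^2d^{-1/2}).
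\]
Also $e^{-\mathrm i\theta}=\sqrt{1-2\xi}=1-\xi-\xi^2/2+O(|\xi|^3)$. In view of \eqref{eq:I}, it remains to prove
\begin{equation}
\label{eq:goal}
I-I_0=O_*\big(d^{-1/2}(\alpha^{1/10}+\chi)\big).
\end{equation}
We will use that $\|y\|^2-N=2sb+s^2d+2\int_0^sr$. By Lemma \ref{lem:linear}, this gives
\begin{equation}
\label{eq:weight}
w(y)=w(x)\big(1+\xi(2sb+s^2d)\big)+O_*(1/d),\qquad \|y\|^2-N=O_*(1),\qquad \|y-x\|=O_*(1).
\end{equation}

\emph{Step 1: smoothing.} Let $\beta=\alpha^{1/5}$ and $H=\beta\sqrt d$. We replace $\max(0,-\sign(s)z)$ by the smoothed maximum
\[
\rho_s(z)=H\log\big(1+e^{-\sign(s)z/H}\big),\qquad |\rho_s^{(j)}|\lesssim H^{1-j}\quad(1\le j\le5).
\]
The difference between the two is $k(z)=H\log(1+e^{-|z|/H})$. It satisfies $0\le k\le H$ and
\[
|k(z)-k(z')|\le e\,|z-z'|\,e^{-|z'|/H}+|z-z'|^2/H .
\]
Take $z=\psi(s)$ and $z'=b+sN$. Then $|z-z'|^2=|r(s)-s(N-d)|^2=O_*(1)$, and $\int_\R e^{-2|z'|/H}ds=H/N$. Apply the Cauchy--Schwarz inequality jointly to the expectation and the integral over $s$. Since $w(y)-w(x)(1+\xi s^2d)=O_*(d^{-1/2})$, we obtain
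\[
\int_{-s_0}^{s_0}\E\big|w(y)k(z)-w(x)(1+\xi s^2d)k(z')\big|\,ds=O_*\big(d^{-1/2}(\sqrt\beta+1/H+\beta)\big).
\]
This is within the bound \eqref{eq:goal}. We may therefore use $\rho_s$ in both $I$ and $I_0$.

\emph{Step 2: conditional moments.} Fix $s$. Given $u$, the variable $\psi(s)$ is distributed as $\bar m+\sum_iZ_i$, where $\bar m=\sum_iy_im_i$, $Z_i=y_i(\hat a_i-m_i)$, and the $\hat a_i$ are independent with the laws in Lemma \ref{lem:posterior}. Let $\sigma_i^2=\Var(Z_i\mid u)$. Define the following functions of $g$:
\[
T_1=\tfrac12\sum_i\kappa_i(g_i^2-1)x_i,\qquad T_2=\sum_i\kappa_ig_ix_i^2 .
\]
By \eqref{eq:dual}, \eqref{eq:good} and \eqref{eq:trunc}, both are $O(d\sqrt\ell)$. We claim that
\begin{equation}
\label{eq:moments}
\bar m=sN+s^2T_1+O_*(d^{-1/2}+\chi),\qquad \sum_i\sigma_i^2=N+sT_2+O_*(1).
\end{equation}
For the first claim write $m_i=su_i+s^2h_i+h_i'$, with $h_i=\kappa_i(u_i^2-1-s^2)/2$. Both $h$ and $h'$ are centered. By \eqref{eq:dual} and \eqref{eq:trunc}, $|\ip yh|\lesssim d\sqrt\ell$ and $|\ip y{h'}|\lesssim s_0^3\ell d$. Also $s\ip yu=s\|y\|^2=sN+O_*(d^{-1/2})$. If all $\kappa_i$ vanish, then $\ip yh=T_1=0$. In general,
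\[
|\ip yh-T_1|\lesssim\ell\sqrt n\,\big(\|y-x\|+|s|\sqrt d\big)=O_*(\sqrt n).
\]
This proves the first claim. Since $|\|y\|^2-N|\lesssim s_0d$ by \eqref{eq:good2}, it also shows that $|\bar m-sN|$ is bounded by a power of $\ell$ outside the discarded event. The second claim follows from $\sigma_i^2=y_i^2(1+\kappa_isu_i+O(s^2\ell))$ and \eqref{eq:weight}. The same formula gives
\begin{equation}
\label{eq:S}
S:=\sum_i|\sigma_i^2-x_i^2|\lesssim\sqrt d\,(\ell+\|y-x\|).
\end{equation}

\emph{Step 3: replacement.} Hold $(g,a)$ fixed. Let $\tilde a$ be an independent copy of $a$, and let $\E'$ denote expectation over $\hat a$ and $\tilde a$. We replace $Z_i$ by $x_i\tilde a_i$, one index at a time. Put
\[
W_i=\bar m+\sum_{j<i}x_j\tilde a_j+\sum_{j>i}Z_j,\qquad \Gamma_j(s)=\int\rho_s^{(j)}(sN+\sqrt N\,t)\gamma(t)\,dt .
\]
Let $Q_i(z)$ be the remainder in the second order Taylor expansion of $\rho_s(W_i+z)$ at $z=0$. Then $|Q_i(z)|\lesssim H^{-2}|z|^3$ and $|Q_i'(z)|\lesssim H^{-2}z^2$. The first order terms have mean zero, so
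\begin{multline}
\label{eq:lindeberg}
\E[\rho_s(\psi(s))\mid u]-\E'\rho_s(\bar m+\ip{\tilde a}x)\\
=\frac12\sum_i(\sigma_i^2-x_i^2)\,\E'\rho_s''(W_i)+\sum_i\E'\big[Q_i(Z_i)-Q_i(x_i\tilde a_i)\big].
\end{multline}
The laws of $\hat a_i$ and $\tilde a_i$ are close, by Lemma \ref{lem:posterior}. With \eqref{eq:good2}, this bounds the last sum by a constant times
\[
H^{-2}\sum_i\Big(|s|\sqrt\ell\,|y_i|^3+(x_i^2+y_i^2)|y_i-x_i|\Big)=O_*(\alpha\beta^{-2}).
\]
To evaluate $\E'\rho_s''(W_i)$, replace the summands of $W_i$ by Gaussian variables with the same variances. By Lindeberg's bound and \eqref{eq:good2}, this costs $O(H^{-4}\alpha d^{3/2})$. Then change the variance to $N$ and the mean to $sN$, at cost $O(H^{-3}(S+\alpha^2d)+H^{-2}|\bar m-sN|)$. Thus, uniformly in $i$, $|\E'\rho_s''(W_i)-\Gamma_2(s)|$ is at most $\alpha\beta^{-4}d^{-1/2}$ times a power of $\ell$. By \eqref{eq:moments} and \eqref{eq:S}, the right side of \eqref{eq:lindeberg} equals
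\[
\tfrac12s\,\Gamma_2(s)T_2+O_*(\alpha\beta^{-4}).
\]
Lindeberg's bound also gives $\E'\rho_s'(sN+\ip{\tilde a}x)=\Gamma_1(s)+O(\alpha\beta^{-3})$. Expanding in $\bar m-sN$ and using \eqref{eq:moments}, we arrive at
\begin{equation}
\label{eq:expansion}
\E[\rho_s(\psi(s))\mid u]=\E[\rho_s(b+sN)\mid g]+s^2\Gamma_1(s)T_1+\tfrac12s\,\Gamma_2(s)T_2+O_*(\alpha\beta^{-4}+\chi).
\end{equation}

\emph{Step 4: integration.} Multiply \eqref{eq:expansion} by $w(y)$, which is a function of $u$, and take expectations. The first term on the right is a function of $g$ of size $O(\sqrt{d\ell})$. For this term use \eqref{eq:weight} and $\E[b\mid g]=0$. Since $|\Gamma_1|\le1$ and $|\Gamma_2|\le N^{-1/2}$, the next two terms are bounded by a power of $\ell$. For these, replace $w(y)$ by $w(x)$. The result is
\begin{multline*}
\E\,w(y)\rho_s(\psi(s))=\E\,w(x)(1+\xi s^2d)\rho_s(b+sN)\\
+\E\,w(x)\big(s^2\Gamma_1(s)T_1+\tfrac12s\,\Gamma_2(s)T_2\big)+O_*(\alpha\beta^{-4}+\chi).
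\end{multline*}
Because $\rho_{-s}(z)=\rho_s(-z)$, the function $\Gamma_1$ is odd and $\Gamma_2$ is even. The second term on the right is therefore odd in $s$, and its integral over $[-s_0,s_0]$ vanishes. As $\alpha\beta^{-4}=\alpha^{1/5}$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}

\begin{proof}
Let $R=C(\sqrt{\delta\ell}+\ell^2)$, with $C$ so large that $R$ exceeds the bound in Theorem \ref{thm:width}, with $\lambda=\sqrt\ell$, for every subcone of $K$. Put
\[
m_1=\lfloor\delta-\delta/\ell^2\rfloor,\qquad \alpha=\ell\,\frac{\|\mu(K)\|_\infty+\sqrt R}{\sqrt\delta}.
\]
When $q$ is large, Assumption \ref{A:deloc} gives $R=o(\delta/\ell^2)$ and $\ell^{q_0+2}\alpha^{1/10}\to0$.

We first show that the sections $K_j$ stay delocalized. For each of the $2n$ signed coordinate vectors $e$, define the closed convex cone
\[
K^e=\{v\in K:\ip ev\ge\tfrac\alpha2\|v\|\}.
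\]
Apply Theorem \ref{thm:width} with $\lambda=\sqrt\ell$ to $K$ and to every nonzero $K^e$. With probability $1-O(n^{-2})$ all the conclusions hold, and we work on this event. For $j\le m_1$ we then have $d_j=\delta(K_j)\ge\delta/(2\ell^2)$, so that $\alpha\ge(\ell/d_j)^{1/4}$. We claim that
\begin{equation}
\label{eq:deloc}
\|\mu(K_j)\|_\infty\le\alpha\sqrt{d_j}\qquad\text{for all } j\le m_1 .
\end{equation}

Suppose instead that $\ip e{\mu(K_j)}>\alpha\sqrt{d_j}$ for some $e$ and $j$. The function $\ip e{\Pi_{K_j}g}-\frac\alpha2\|\Pi_{K_j}g\|$ is $2$-Lipschitz in $g$ and has mean at least $\alpha\sqrt{d_j}/2$. Since $\alpha^2d_j\ge R/2$, the projection $\Pi_{K_j}g$ belongs to $K^e$ except with probability $n^{-10}$ over $g$. Hence $\delta(K^e_j)\ge d_j-1$. The conclusions of Theorem \ref{thm:width} then force
\[
\delta(K^e)\ge\delta-2R-1 .
\]
Let $x=\Pi_Kg$ and $x'=\Pi_{K^e}g$. As $x'\in K$, we have $\|x-x'\|^2\le\|g-x'\|^2-\|g-x\|^2=\|x\|^2-\|x'\|^2$. Therefore
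\[
\frac{\alpha\sqrt\delta}4\le\frac\alpha2\,\E\|x'\|\le\E\ip e{x'}\le\|\mu(K)\|_\infty+\sqrt{2R+1}.
\]
For large $n$ this contradicts the definition of $\alpha$, which proves \eqref{eq:deloc}.

Now let $\theta=t/\sqrt\delta$. For each $j<m_1$, condition on the first $j$ rows and apply Lemma \ref{lem:second} to $D=K_j$. Its hypotheses fail with probability $O(n^{-2})$, and in that case we use $|F_\theta|\le1$. Adding the errors gives
\begin{equation}
\label{eq:telescope}
\big|e^{\mathrm i\theta m_1}\E F_\theta(K_{m_1})-F_\theta(K)\big|\le C(B,t)\,\ell^{q_0+2}(\alpha^{1/10}+\bar\chi)+O(1/n),
\end{equation}
where $\bar\chi=0$ if all $\kappa_i$ vanish and $\bar\chi=2\ell^2\sqrt n/\delta$ otherwise. The right side tends to zero by Assumption \ref{A:deloc}.

With probability tending to one, $0<d_{m_1}\le2\delta/\ell^2$. By \eqref{eq:F} and the variance bound in Theorem \ref{thm:gaussian}(a),
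\[
F_\theta(K_{m_1})=e^{\mathrm i\theta d_{m_1}}+o_p(1).
\]
Theorem \ref{thm:width}, applied to $K_{m_1}$ and the remaining rows, gives
\[
M=m_1+d_{m_1}+O_p(\sqrt{\delta/\ell}+\ell^2)=m_1+d_{m_1}+o_p(\sqrt\delta).
\]
With \eqref{eq:telescope}, these two displays give $\E e^{\mathrm i\theta M}=F_\theta(K)+o(1)$, which is \eqref{eq:cf}.

If $\liminf\tau^2/\delta>0$, pass to any subsequence along which $\tau^2/\delta$ converges. By \eqref{eq:cf} and Theorem \ref{thm:gaussian}(c), $(M-\delta)/\tau$ converges in law to $N(0,1)$ along it, and hence along the whole sequence. Since $\Phi$ is continuous, the distribution functions converge uniformly. This is \eqref{eq:profile}.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have determined the width of the convex phase transition for independent sub-Gaussian entries, and its shape for delocalized cones. The following questions remain.
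\begin{enumerate}
\item Rate of convergence.

The experiments of \citet{DT} suggest that success probabilities differ by $O(n^{-1/2})$. We do not prove this rate, because Lemma \ref{lem:second} covers only frequencies of order $\delta^{-1/2}$.

\item Small or localized cones.

We do not know whether $\delta\gg\log n$ suffices for $M/\delta\to1$, or whether the third moment condition in Assumption \ref{A:deloc} is needed. Example \ref{eg:circular} suggests that for localized cones the variance acquires a fourth cumulant term.

\item Other ensembles.

Independence within a row is used in Lemmas \ref{lem:posterior} and \ref{lem:linear}. Our results say nothing about the partial Fourier, Hadamard and sparse ensembles that also appear in \citet{DT}, or about heavy-tailed entries.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:tau}}

\begin{proof}
Both sides are continuous under polyhedral approximation of $K$, so let $K$ be polyhedral and $x=\Pi_Kg$. Almost everywhere, the Jacobian of $\Pi_K$ is the orthogonal projection onto the span of the face containing $x$ in its relative interior. Thus $\tau^2=\Var(\dv x)$ by Theorem \ref{thm:gaussian}(a). Integrating by parts twice and using \eqref{eq:proj},
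\[
\E[g\dv x]=\E[g\|x\|^2]-\E x=2\mu-\mu=\mu .
\]
Bessel's inequality for the orthonormal variables $g_1,\dots,g_n$ gives $\tau^2\ge\|\mu\|^2$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:compare} and \ref{lem:posterior}}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
For $t\ge0$ and a large absolute constant $C'$,
\[
\E(\pm h_i-t)_+\le2Le^{-t^2/L^2}\le\E(C'Lg_i-t)_+ .
\]
Both variables are centered, so $h_i$ is dominated by $C'Lg_i$ in the convex order. The function $|\cdot|_D^p$ is convex for $p\ge1$. Replacing one coordinate at a time gives
\[
\big\||h|_D\big\|_{L^p}\le C'L\,\big\||g|_D\big\|_{L^p}\lesssim L(\sqrt d+\sqrt p),
\]
where the last step is Gaussian concentration. Apply Markov's inequality with $p=t^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:posterior}]
The pairs $(a_i,u_i)$ are independent. By Bayes' formula the conditional density of $a_i$ at $z$ is proportional to $\exp(su_iz-s^2z^2/2)$, which is at most $e^{|z|}$. By Taylor's theorem it equals both
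\[
1+O\big(\varepsilon_i(1+z^2)e^{|z|}\big)\qquad\text{and}\qquad 1+su_iz+\tfrac12s^2(u_i^2-1)z^2+O\big(\varepsilon_i^3(1+|z|)^6e^{|z|}\big).
\]
The normalizing constant is $1+O(\varepsilon_i^2)$, and it is at least $e^{-1/2}$ by Jensen's inequality. The claims follow by integrating against the law of $a_i$ and using \eqref{eq:model}.
\end{proof}

\section{Proof of Lemma \ref{lem:variance}}

\begin{proof}
The operators $P_i=1-\E_i^a$ are commuting orthogonal projections, and $P_iF_i=F_i$. Hence
\[
\E F_iF_j=\E(P_jF_i)(P_iF_j)\le\tfrac12\E(P_jF_i)^2+\tfrac12\E(P_iF_j)^2 .
\]
Summing over $i,j$ gives \eqref{eq:var1}.

By Gaussian integration by parts, the left side of \eqref{eq:var2} equals $\E\|f\|^2+\sum_{i,j}\E\,\partial_jf_i\,\partial_if_j$. The Cauchy--Schwarz inequality then gives \eqref{eq:var2}.

For \eqref{eq:var3}, let $\hat f_i(\nu)$ be the coefficients of $f_i$ in the orthonormal Hermite basis, and let $\mathbf e_i$ be the $i$th unit multi-index. The function $G_i=\partial_if_i-\E_i^g\partial_if_i$ has coefficient $\sqrt{\nu_i+1}\,\hat f_i(\nu+\mathbf e_i)$ at $\nu$ if $\nu_i\ge1$, and zero otherwise. When $\nu_i,\nu_j\ge1$ we have $(\nu_i+1)(\nu_j+1)\le4\nu_i\nu_j$. So for $i\ne j$,
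\[
\E G_iG_j\le\sum_\nu\Big(\nu_j\hat f_i(\nu+\mathbf e_i)^2+\nu_i\hat f_j(\nu+\mathbf e_j)^2\Big)\le\E(\partial_jf_i)^2+\E(\partial_if_j)^2 .
\]
Also $\E G_i^2\le\E(\partial_if_i)^2$. Summing over $i,j$ completes the proof.
\end{proof}

\end{document}
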